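\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\dgm}{dgm}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Ddg}{\mathsf{D}_{\mathrm{dg}}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\op}{\mathrm{op}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
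\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Derived Gabriel-Popescu via d\'evissage]{A short proof of the derived
Gabriel-Popescu theorem for t-structures via d\'evissage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the derived Gabriel-Popescu theorem of Genovese and
Ramos Gonz\'alez, which presents a pretriangulated dg-category with a
Grothendieck-like t-structure as a t-exact localization of the derived
dg-category of its truncated generators. One diagram chase in the heart and a
d\'evissage compute the cohomology of the localization functor, and both
t-exactness and full faithfulness are read off from the answer. The proof uses
no injective objects, Brown representability or homotopy colimits, and it does
not assume the classical Gabriel-Popescu theorem. The hypothesis of well
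generation turns out to be unnecessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{Grothendieck category} can be recovered from a set of generators: by the
\emph{Gabriel-Popescu theorem} \cite{GP}, it is an exact localization of the
category of modules over them. Two short proofs of this fact are classical.
Mitchell's \cite{Mitchell} goes through injective objects. Takeuchi's
\cite{Takeuchi} (see also \cite{Kuhn} and \cite{Stacks}) rests on the
observation that a submodule of $\operatorname{Hom}(U,X)$ yields a subobject of
$X$ after tensoring with the generator $U$.

For \emph{triangulated categories}, Porta \cite{Porta} showed that the well
generated algebraic ones are localizations of derived categories of small
dg-categories. In the presence of a \emph{t-structure} one asks for more: the
small dg-category should live in nonpositive degrees, and the localization should
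be t-exact. We know of two proofs of such a result. Lurie
\cite[Theorem C.2.1.6, Corollary C.2.1.10]{SAG} works with presentable
$\infty$-categories and obtains it within his theory of Grothendieck prestable
$\infty$-categories. Genovese and Ramos Gonz\'alez \cite{GRG} work with
dg-categories and follow Mitchell. They construct derived injectives by Brown
representability, develop epi-mono factorizations outside the heart, and prove a
derived Mitchell lemma using directed systems of strict cones. With Baer's
criterion they then show that the right adjoint preserves derived injectives.
This gives t-exactness, and a further argument gives full faithfulness.

The aim of this note is to prove the theorem of \cite{GRG} without any of this
machinery. The idea is to \emph{compute} the cohomology of the localization
functor $F$. We show that
\begin{equation}\label{eq:intro}
H^n_t(F(M))\cong L(H^n(M))
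\end{equation}
for every dg-module $M$, where $L$ is an ordinary tensor product functor with
values in the heart. Takeuchi's argument, with a distinguished triangle in place
of a kernel, shows that $L$ is exact. Both sides of \eqref{eq:intro} are then
cohomological and preserve direct sums, so it is enough to compare them on
representable modules. Bounded and unbounded objects are treated together, and
there is no induction on cohomological degree. Filtered colimits are needed only
in the heart. The enhancement serves only to produce the adjoint pair and to
phrase the conclusion.

The abelian half of this argument has several precedents, and we claim no
priority for it. Lemma~\ref{lem:key} and Proposition~\ref{prop:exact} adapt
\cite{Takeuchi,Kuhn,Stacks}. To our recollection Lurie's proof is also modelled
on \cite{Kuhn} and contains a monomorphism lemma of the same kind; our comparison
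with \cite{SAG} concerns the tools required, and is not a line-by-line one. Lowen
\cite{Lowen} proved a Gabriel-Popescu theorem for functors that need not be fully
faithful, which is the situation of our generators once they are sent to the
heart. Factorizations of cohomological functors through exact functors on modules
appear in Krause \cite[\S2]{KrauseSmashing} for compact objects, and in
Saor\'{\i}n and \v{S}\v{t}ov\'{\i}\v{c}ek \cite[Theorem 1.1]{SS} for precovering
subcategories of an aisle. None of these results is used below. What we add is
the reduction of the whole derived theorem to \eqref{eq:intro}, and the proof of
\eqref{eq:intro} by a single d\'evissage.

\subsection*{Structure of the paper}
In \S\ref{sec:prelim} we fix notation and state the general facts that we quote.
The hypotheses are listed in \S\ref{subsec:setup}, and the result is as follows.

\begin{theorem*}[Theorem~\ref{thm:main}]
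Let $\cA$ be a t-dg-category with generators $\cU$ as in Setup~\ref{setup}, and
let $j\colon\fu=\tau_{\le0}\cU\to\cA$ be the canonical dg-functor. Then
$A\mapsto\cA(j(-),A)$ is a quasi-fully faithful quasi-functor
$\cA\to\Ddg(\fu)$. It has a left adjoint, which is t-exact and sends $\fu(-,U)$
to $U$, naturally in $U\in H^0(\fu)$.
\end{theorem*}

The complete proof is in \S\ref{subsec:proof}. In \S\ref{subsec:application} we
observe that \eqref{eq:intro} also shortens the application to uniqueness of
dg-enhancements.

\section{Background on dg-categories and t-structures}\label{sec:prelim}

Everything is linear over a commutative dg-ring $\kk$ concentrated in nonpositive
degrees, or over $H^0(\kk)$ in the case of ordinary categories. As in \cite{GRG},
universes are enlarged and h-flat resolutions are taken tacitly when we speak of
quasi-functors.

\subsection{Dg-modules and quasi-functors}

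\subsubsection{D\'evissage}\label{sss:devissage}
For a small dg-category $\fu$, let $\dgm(\fu)$ be the dg-category of right
dg-modules and $\Ddg(\fu)$ its full subcategory of h-projective ones. Then
$\D(\fu)=H^0(\Ddg(\fu))$ is the derived category. Put $h_U=\fu(-,U)$, so that
$\D(\fu)(h_U,M)=H^0(M(U))$. The functor $H^0\colon\D(\fu)\to\Mod(H^0(\fu))$ is
cohomological and preserves direct sums. We shall use the following principle
\cite[\S4.2]{Keller}: \emph{a strictly full triangulated subcategory of $\D(\fu)$
which is closed under direct sums and contains every $h_U$ is equal to
$\D(\fu)$.}

\subsubsection{Adjoints}\label{sss:adjoints}
A \emph{quasi-functor} $G\colon\cA\to\cB$ is a dg-bimodule $G(B,A)$,
contravariant in $B$, such that each $G(-,A)$ is quasi-isomorphic to a
representable module. \emph{If also each $G(B,-)$ is quasi-isomorphic to a module
of the form $\cA(X,-)$, then $G$ has a left adjoint quasi-functor}
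\cite[Proposition 7.1]{Genovese}. This is formal over any $\kk$: the same
bimodule is a quasi-functor $\cB^{\op}\to\cA^{\op}$, and the left adjoint is its
opposite.

Between pretriangulated dg-categories, $G$ is quasi-fully faithful precisely when
the triangulated functor $H^0(G)$ is fully faithful. An adjoint of a triangulated
functor is triangulated, and the unit and counit commute with shifts
\cite[Lemma 5.3.6]{Neeman}.

\subsubsection{Dg-quotients}\label{sss:quotients}
Let $F\colon\cB\to\cA$ be a quasi-functor of pretriangulated dg-categories, and
let $\ker(F)\subseteq\cB$ consist of the objects annihilated by $H^0(F)$.
\emph{If $H^0(F)$ has a fully faithful right adjoint, then $F$ exhibits $\cA$ as
the dg-quotient $\cB/\ker(F)$.} Indeed, $H^0(F)$ is then a Verdier quotient
functor \cite[Proposition 4.9.1]{KrauseLoc}, and dg-quotients enhance Verdier
quotients \cite[Theorem 3.4]{Drinfeld}.

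\subsection{t-structures}\label{subsec:t}
A \emph{t-dg-category} is a pretriangulated dg-category $\cA$ together with a
t-structure $(\cT_{\le0},\cT_{\ge0})$ on $\cT=H^0(\cA)$. We write
$\cT^\heartsuit$ for the heart and $H^n_t\colon\cT\to\cT^\heartsuit$ for the
cohomology functors. A \emph{t-epimorphism} is a morphism in $\cT_{\le0}$ with
cone in $\cT_{\le-1}$; it induces an epimorphism on $H^0_t$.

The t-structure is \emph{non-degenerate} if only zero objects are killed by all
the $H^n_t$. In that case the $H^n_t$ jointly detect isomorphisms, and $X$ lies in
$\cT_{\le0}$ (resp.\ $\cT_{\ge0}$) exactly when $H^n_t(X)=0$ for $n>0$ (resp.\
$n<0$) \cite[Proposition 1.3.7]{BBD}.

When $\fu$ is concentrated in nonpositive degrees, $\D(\fu)$ carries the
\emph{canonical} t-structure. Its aisles are defined by the vanishing of the
modules $H^n(M)$, and $H^0$ identifies its heart with $\Mod(H^0(\fu))$.

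\section{The derived Gabriel-Popescu theorem}

\subsection{The setup}\label{subsec:setup}

\begin{setup}\label{setup}
Let $\cA$ be a t-dg-category and put $\cT=H^0(\cA)$. We assume that:
\begin{enumerate}
\item[(S1)] $\cT$ has small direct sums;
\item[(S2)] the t-structure is non-degenerate;
\item[(S3)] $H^0_t\colon\cT\to\cT^\heartsuit$ preserves small direct sums (so
that $\cT^\heartsuit$ is cocomplete);
\item[(S4)] filtered colimits in $\cT^\heartsuit$ are exact;
\item[(S5)] we are given a small set $\cU$ of objects of $\cT_{\le0}$, the
\emph{generators}, such that each object of $\cT_{\le0}$ receives a t-epimorphism
from a direct sum of generators.
\end{enumerate}
\end{setup}

These are the hypotheses of \cite[Setup 3.1.1]{GRG}, except that (S1) replaces
the stronger requirement that $\cT$ be well generated.

\begin{example}\label{ex:groth}
Let $\kk$ be an ordinary ring and $\mathfrak G$ a Grothendieck category with
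generator $U$. Any dg-enhancement of $\D(\mathfrak G)$ satisfies
Setup~\ref{setup} with $\cU=\{U\}$. For (S5), cover the object of $0$-cocycles of
a complex by copies of $U$.
\end{example}

\subsection{Statement of the main result}
Let $\fu$ be the dg-category with objects $\cU$ and hom complexes
$\tau_{\le0}\cA(U,U')$, and let $j\colon\fu\to\cA$ be the inclusion. Thus
$H^0(\fu)$ is the full subcategory of $\cT$ on the generators. The bimodule
\begin{equation}\label{eq:G}
G(M,X)=\dgm(\fu)\bigl(M,\cA(j(-),X)\bigr),\qquad M\in\Ddg(\fu),\ X\in\cA,
\end{equation}
is a quasi-functor $G\colon\cA\to\Ddg(\fu)$, which sends $X$ to $\cA(j(-),X)$. We
denote a quasi-functor and the induced functor of homotopy categories by the same
letter.

We need two more functors. The first is the cohomological functor
\[
Y=H^0\circ G\colon\cT\to\Mod(H^0(\fu)),\qquad Y(X)=\cT(j(-),X).
\]
The modules $Y(U)$ with $U\in\cU$ are the representable ones. The second is the
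tensor product
\[
L=-\otimes_{H^0(\fu)}H^0_t(j(-))\colon\Mod(H^0(\fu))\to\cT^\heartsuit,
\]
that is, the left adjoint of $B\mapsto\cT^\heartsuit(H^0_t(j(-)),B)$. It exists
because $\cT^\heartsuit$ is cocomplete.

\begin{theorem}\label{thm:main}
In Setup~\ref{setup}, the following hold.
\begin{enumerate}
\item\label{it:adj} $G$ has a left adjoint quasi-functor
$F\colon\Ddg(\fu)\to\cA$, and $F(h_U)\cong U$ in $\cT$, naturally in
$U\in H^0(\fu)$.
\item\label{it:formula} $H^n_t(F(M))\cong L(H^n(M))$ for all $n\in\mathbb Z$,
naturally in $M\in\D(\fu)$.
\item\label{it:main} $F$ is t-exact and $G$ is quasi-fully faithful. In
particular, $F$ exhibits $\cA$ as the dg-quotient $\Ddg(\fu)/\ker(F)$.
\item\label{it:heart} The functors induced on hearts form an adjunction
$F^\heartsuit\dashv G^\heartsuit$, in which $F^\heartsuit\cong L$ is exact and
$G^\heartsuit=Y|_{\cT^\heartsuit}$ is fully faithful.
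\end{enumerate}
\end{theorem}

Parts \eqref{it:adj}, \eqref{it:main} and \eqref{it:heart} contain all of
\cite[Theorem 3.2.1]{GRG}. In Example~\ref{ex:groth}, part \eqref{it:heart} is
the classical Gabriel-Popescu theorem.

\subsection{The proof}\label{subsec:proof}

\subsubsection{Constructing the left adjoint}
This step is a standard argument and uses only (S1).

\begin{proposition}\label{prop:adjoint}
Theorem~\ref{thm:main}\,\eqref{it:adj} holds, and the unit at $h_U$ is the
inclusion
\[
\eta_U\colon h_U=\tau_{\le0}\cA(j(-),U)\longrightarrow\cA(j(-),U)=G(U).
\]
\end{proposition}

\begin{proof}
Call a morphism $\eta\colon M\to G(X)$ in $\D(\fu)$ \emph{universal} if
$f\mapsto G(f)\eta$ is a bijection $\cT(X,Z)\to\D(\fu)(M,G(Z))$ for all
$Z\in\cT$. By the Yoneda lemma $\eta_U$ is universal, and it is natural in $U$.
Let $\cS\subseteq\D(\fu)$ consist of the $M$ which admit a universal morphism,
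that is, for which $\D(\fu)(M,G(-))$ is corepresentable. Then $\cS$ is closed
under shifts, and under direct sums by (S1).

Let $M'\xrightarrow{a}M\to M''$ be a distinguished triangle, and let
$\eta'\colon M'\to G(X')$ and $\eta\colon M\to G(X)$ be universal. Take
$f\colon X'\to X$ with $G(f)\eta'=\eta a$, and let $X''$ be its cone. Complete
$(\eta',\eta)$ to a morphism of triangles. Its third component $M''\to G(X'')$ is
universal by the five lemma. Hence $\cS=\D(\fu)$ by \S\ref{sss:devissage}.

Finally, by the Yoneda lemma, a cocycle in $G(M,X)$ representing a universal
morphism gives a map of dg-modules $\cA(X,-)\to G(M,-)$. This map is bijective on
$H^0$ by universality, and so on every $H^n$ because $\cA$ has shifts. Now
\S\ref{sss:adjoints} provides $F$. Its unit agrees with the universal morphisms by
uniqueness of adjoints.
\end{proof}

\subsubsection{The key lemma: Takeuchi's argument with a triangle}
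For $X\in\cT$, applying $H^0_t$ to morphisms gives a map
$Y(X)\to\cT^\heartsuit(H^0_t(j(-)),H^0_t(X))$. Its adjoint is a morphism
\[
e_X\colon LY(X)\to H^0_t(X),
\]
natural in $X$. By the Yoneda lemma $e_U$ is invertible for $U\in\cU$. By
additivity, so is $e_V$ for every finite direct sum $V$ of generators.

\begin{lemma}\label{lem:key}
Let $X\in\cT$. Then $e_X$ is an isomorphism, and $L(N)\to LY(X)$ is a
monomorphism for every submodule $N\subseteq Y(X)$.
\end{lemma}

\begin{proof}
By (S3) and by (S5) applied to $\tau_{\le0}X$, there are morphisms
$x_i\colon U_i\to X$ from generators such that the $H^0_t(x_i)$ are jointly
epimorphic. Since $H^0_t(x_i)=e_X\circ LY(x_i)\circ e_{U_i}^{-1}$, \emph{the
morphism $e_X$ is an epimorphism for every $X$.}

It remains to show that the composite $m\colon L(N)\to LY(X)\to H^0_t(X)$ is a
monomorphism; the case $N=Y(X)$ then shows that $e_X$ is invertible. The module
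$N$ is the filtered union of its finitely generated submodules, and $L$ preserves
colimits. By (S4) we may therefore assume that $N$ is finitely generated. This
means that $N$ is the image of $Y(v)$ for some $v\colon V\to X$, with $V$ a
finite direct sum of generators.

Choose a distinguished triangle $K\to V\xrightarrow{v}X$. Then
$Y(K)\to Y(V)\to N\to0$ is exact. Since $L$ is right exact, we get a commutative
diagram with exact rows:
\[
\begin{tikzcd}
LY(K)\arrow[r]\arrow[d,two heads,"e_K"'] &
LY(V)\arrow[r]\arrow[d,"e_V"',"\cong"] &
L(N)\arrow[r]\arrow[d,"m"] & 0\\
H^0_t(K)\arrow[r] & H^0_t(V)\arrow[r] & H^0_t(X). &
\end{tikzcd}
\]
As $e_K$ is an epimorphism and $e_V$ is invertible, the top row identifies $L(N)$
with the cokernel of $H^0_t(K)\to H^0_t(V)$. By the bottom row, $m$ is a
monomorphism.
\end{proof}

\subsubsection{$L$ is exact}

\begin{proposition}\label{prop:exact}
The functor $L$ is exact.
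\end{proposition}

\begin{proof}
Let $P=\bigoplus_iY(U_i)$ be a free module. The canonical map
$P\to Y(\bigoplus_iU_i)$ is injective, as one sees by composing with the
projections $\bigoplus_iU_i\to U_k$. So Lemma~\ref{lem:key} applies to every
submodule $R\subseteq P$, and shows that $L(R)\to L(P)$ is a monomorphism.

Any inclusion of modules has the form $R'/R\subseteq P/R$ with $P$ free and
$R\subseteq R'\subseteq P$. The right exact functor $L$ turns it into the
inclusion $L(R')/L(R)\subseteq L(P)/L(R)$. Thus $L$ also preserves monomorphisms.
\end{proof}

\subsubsection{The cohomology of $F$}
Write $\eta$ and $\varepsilon$ for the unit and counit of $F\dashv G$. Recalling
that $H^0G=Y$, define a natural transformation
\[
\theta_M\colon LH^0(M)\xrightarrow{\ LH^0(\eta_M)\ }LY(F(M))
\xrightarrow{\ e_{F(M)}\ }H^0_t(F(M)).
\]

\begin{proposition}\label{prop:formula}
The morphism $\theta_M$ is invertible for every $M\in\D(\fu)$.
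\end{proposition}

\begin{proof}
The functors $LH^0$ and $H^0_tF$ are cohomological, the first one by
Proposition~\ref{prop:exact}. Both preserve direct sums, by (S3) and because $L$
and $F$ are left adjoints. So the objects $M$ for which all $\theta_{M[n]}$ are
invertible form a triangulated subcategory closed under direct sums, by the five
lemma. By \S\ref{sss:devissage} it suffices to treat $M=h_U[n]$.

If $n\le0$, then $H^0(\eta_M)$ identifies with $H^n(\eta_U)$, which is invertible
by the definition of $\tau_{\le0}$. Moreover $e_{F(M)}$ is invertible by
Lemma~\ref{lem:key}. If $n>0$, then the source $LH^n(h_U)$ and the target
$H^n_t(U)$ of $\theta_M$ are both zero.
\end{proof}

\subsubsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part \eqref{it:adj} is Proposition~\ref{prop:adjoint}, and part
\eqref{it:formula} is Proposition~\ref{prop:formula} applied to $M[n]$.

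\eqref{it:main} By \eqref{it:formula}, $H^n(M)=0$ implies $H^n_t(F(M))=0$. Hence
$F$ is t-exact, by (S2). For $X\in\cT$, the naturality of $e$ and the identity
$G(\varepsilon_X)\circ\eta_{G(X)}=\mathrm{id}$ give
\[
H^0_t(\varepsilon_X)\circ\theta_{G(X)}
=e_X\circ LH^0\bigl(G(\varepsilon_X)\circ\eta_{G(X)}\bigr)=e_X .
\]
Both $\theta_{G(X)}$ and $e_X$ are invertible, so $H^0_t(\varepsilon_X)$ is
invertible. Replacing $X$ by its shifts and using (S2), we find that
$\varepsilon_X$ is invertible. Thus $G$ is quasi-fully faithful, and the statement
about dg-quotients follows from \S\ref{sss:quotients}.

\eqref{it:heart} The functor $F$ preserves hearts, and $\theta$ identifies its
restriction $F^\heartsuit$ with the exact functor $L$. Let $B\in\cT^\heartsuit$.
Since the generators lie in $\cT_{\le0}$, we have $G(B)\in\D(\fu)_{\ge0}$, and so
$\tau_{\le0}G(B)=Y(B)$. For $N$ in the heart of $\D(\fu)$ it follows that
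\[
\cT(F(N),B)\cong\D(\fu)(N,G(B))\cong\Mod(H^0(\fu))(N,Y(B)).
\]
The counit of this adjunction is $F(\tau_{\le0}G(B))\to FG(B)\to B$. It is
invertible because $F$ commutes with $\tau_{\le0}$ and $\varepsilon_B$ is
invertible. So $Y|_{\cT^\heartsuit}$ is fully faithful.
\end{proof}

\subsection{An application: uniqueness of dg-enhancements}
\label{subsec:application}
Let $\kk$ be an ordinary ring. By Theorem~\ref{thm:main}\,\eqref{it:formula} and
(S2),
\begin{equation}\label{eq:kernel}
\ker(F)=\{M: L(H^n(M))=0\text{ for all }n\in\mathbb Z\},
\end{equation}
and $L$ does not depend on the enhancement. This gives the following theorem of
Canonaco and Stellari \cite{CS}. The idea of deducing it from a derived
Gabriel-Popescu theorem is that of \cite{Antieau} and \cite[\S3.4]{GRG}.

\begin{corollary}
If $\mathfrak G$ is a Grothendieck category, then any two dg-enhancements of
$\D(\mathfrak G)$ are quasi-equivalent.
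\end{corollary}

\begin{proof}
Fix a generator $U$ of $\mathfrak G$ and put $R=\mathfrak G(U,U)$. Let $\cA$ be
any enhancement, regarded as in Example~\ref{ex:groth}. The object $U$ has no
negative self-extensions, so $\fu\to H^0(\fu)=R$ is a quasi-isomorphism. The
induced quasi-equivalence $\Ddg(\fu)\simeq\Ddg(R)$ preserves cohomology modules.
By Theorem~\ref{thm:main} and \eqref{eq:kernel}, $\cA$ is the dg-quotient of
$\Ddg(R)$ by the complexes $M$ with $H^n(M)\otimes_RU=0$ for all $n$. This
description involves only $\mathfrak G$ and $U$.
\end{proof}

\end{document}
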